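\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\allowdisplaybreaks

\begin{document}
\title[Isoperimetric inequality without conformal flatness]{An isoperimetric inequality and the $Q$-curvature without conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^4,g)$ be a complete normal metric on a once-punctured closed four-manifold with positive Yamabe constant. We first show that the Euclidean-type isoperimetric inequality holds whenever
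\[
\int_M\Big(Q_g^++\frac14|W_g|^2\Big)\ud\mu_g<8\pi^2\chi(M),
\]
with a constant depending only on the gap in this inequality and on $\int_MQ_g^-\ud\mu_g$. The threshold is optimal. Secondly, when $Q_g\geq0$, the isoperimetric ratio is comparable to the Gauss--Bonnet deficit. Thirdly, we construct metrics on $\mr^4$ with $Q_g\le 0$ and arbitrarily small Weyl energy whose isoperimetric ratio decays exponentially in $\int Q_g^-\ud\mu_g$. This is the rate allowed by our lower bound. In particular, the Fiala--Huber inequality, which ignores the negative curvature, is false without conformal flatness.
\end{abstract}
\maketitle

\section{Introduction}

On a surface, the isoperimetric inequality is governed by the total curvature. Let $(M^2,g)$ be complete, open and simply connected, with integrable Gaussian curvature $K_g$. The theorem of Fiala \cite{Fiala} and Huber \cite{Huber} says that every compact domain satisfies
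\begin{equation}\label{FH}
|\partial\Omega|_g^2\geq 4\pi\Big(1-\frac1{2\pi}\int_MK_g^+\ud\mu_g\Big)|\Omega|_g .
\end{equation}
In higher dimensions, sharp inequalities are known under pointwise conditions, such as non-negative Ricci curvature (Brendle \cite{Brendle}) or non-positive sectional curvature (Croke \cite{Croke} in dimension four).

The natural counterpart of the integral in \eqref{FH} comes from conformal geometry. On a four-manifold, the $Q$-curvature and the Paneitz operator are
\[
Q_g=\frac16\big(-\Delta R+R^2-3|\Ric|^2\big),\qquad P_g=\Delta^2+\operatorname{div}\Big(\big(2\Ric-\tfrac23Rg\big)\nabla\Big),
\]
and $P_{\bar g}u+Q_{\bar g}=Q_ge^{4u}$ when $g=e^{2u}\bar g$. A. Chang asked (see \cite{Peter}) whether the $Q$-curvature is associated with an isoperimetric inequality. To discuss this, put
\[
I_g:=\inf_\Omega\frac{|\partial\Omega|_g^{4/3}}{4(2\pi^2)^{1/3}|\Omega|_g},\qquad
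\alpha_0^\pm:=\frac1{8\pi^2}\int_MQ_g^\pm\ud\mu_g,\qquad \alpha_0:=\alpha_0^+-\alpha_0^-,
\]
where $\Omega$ runs over compact domains with smooth boundary. Thus $I_g=1$ for Euclidean space.

For complete normal metrics $e^{2u}|dx|^2$ on $\mr^4$ much is known. Chang, Qing and Yang \cite{CQY} proved that the isoperimetric quotient of large balls tends to $1-\alpha_0$. Bonk, Heinonen and Saksman \cite{BHS} obtained $I_g>0$ for small total curvature. Wang \cite{Wang1,Wang2} reached the optimal threshold and showed that $I_g\geq C(\alpha_0^+,\alpha_0^-)>0$ if $\alpha_0^+<1$. Recently, Li and Xu \cite{LX} proved that $I_g=1-\alpha_0$ if $Q_g\geq0$ and, by Croke's theorem, that $I_g=1$ if $Q_g\le0$. They treated higher dimensions as well, and conjectured the analogue of \eqref{FH} for curvature of either sign. See also Chen, Gui and Zhang \cite{CGZ} for weighted inequalities on the ball.

All these isoperimetric inequalities assume conformal flatness, which is automatic for the surfaces in \eqref{FH} but is a severe restriction in dimension four. The closest result beyond that class seems to be due to Chang, Prywes and Yang \cite{CPY}. They obtained bi-Lipschitz estimates on $\ms^4$ under smallness assumptions, with constants that also depend on the conformal class and on the Bach tensor. For manifolds with non-negative scalar curvature and $Q$-curvature, Bonnet--Myers theorems and results on the fundamental group are given in \cite{JLW,Li}.

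The purpose of this article is to answer Chang's question in dimension four without conformal flatness. Let $(X,\bar g)$ be a closed connected four-manifold, $p\in X$ and $M=X\setminus\{p\}$. We call a smooth metric $g=e^{2u}\bar g$ on $M$ \emph{normal} if $u\in L^1(X)$, $Q_g\in L^1(M,g)$ and, for some $a\in\mr$,
\begin{equation}\label{normal}
P_{\bar g}u+Q_{\bar g}=Q_ge^{4u}+8\pi^2(1+a)\delta_p
\end{equation}
as distributions on $X$. For the round sphere this is the usual notion of a normal metric on $\mr^4$. Let $Y$ be the Yamabe constant of $(X,[\bar g])$ and set
\begin{equation}\label{beta}
\beta_0:=\frac1{32\pi^2}\int_M|W_g|^2\ud\mu_g+1-\chi(M)=2-\frac1{8\pi^2}\int_XQ_{\bar g}\ud\mu_{\bar g}.
\end{equation}
The second equality is the Chern--Gauss--Bonnet formula. If $Y>0$, then $\beta_0\geq0$, with equality only for the round sphere (Gursky \cite{Gursky}). The standard metrics on $\mathbb{CP}^2$ and $\ms^2\times\ms^2$ have $\beta_0=\frac12$ and $\frac23$. Integrating \eqref{normal} gives $a=1-\alpha_0-\beta_0$.

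\begin{theorem}\label{thm:main}
For each $b\in[0,1)$ there are constants $c,C>0$, depending only on $b$, with the following property. If $(M,g)$ is complete and normal, $Y>0$ and $\beta_0\le b$, then
\begin{equation}\label{main}
c\,(1-\alpha_0^+-\beta_0)\,e^{-C\alpha_0^-}\le I_g\le1-\alpha_0-\beta_0 .
\end{equation}
\end{theorem}

The factor on the left is
\[
\eta:=1-\alpha_0^+-\beta_0=\chi(M)-\frac1{8\pi^2}\int_M\Big(Q_g^++\frac14|W_g|^2\Big)\ud\mu_g .
\]
When $\eta>0$ we may take $b=1-\eta$, and $I_g$ is bounded below in terms of $\eta$ and $\alpha_0^-$ alone. For $\beta_0=0$ this is Wang's theorem. The main point is that the constants see nothing else of the manifold or of its conformal class, although the Weyl curvature may concentrate at arbitrarily many scales.

Under sign conditions, neither normality nor $Y>0$ has to be assumed.

\begin{theorem}\label{thm:positive}
Let $g=e^{2u}\bar g$ be a complete metric on $M$ with $R_g\geq0$ and $Q_g\geq0$. Then
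\[
a=\chi(M)-\frac1{8\pi^2}\int_M\Big(Q_g+\frac14|W_g|^2\Big)\ud\mu_g\geq0,
\]
and $I_g>0$ if and only if $a>0$. In that case $ca\le I_g\le a$, where $c>0$ depends only on $\beta_0$.
\end{theorem}

Every conformal class with $Y>0$ and $\beta_0<1$ contains complete normal metrics with $Q_g\geq0$ and any prescribed $a\in[0,1-\beta_0]$; see Section \ref{sec:normal}. So the threshold $\eta>0$ and the linear dependence on $\eta$ in \eqref{main} are optimal. In view of \eqref{FH} and \cite{LX}, one might expect the factor $e^{-C\alpha_0^-}$ to be an artifact of the proof. It is not.

\begin{theorem}\label{thm:example}
For every $\varepsilon>0$ there is a conformal class on $\ms^4$ with $Y>0$ and $\int|W|^2<\varepsilon$ which contains complete normal metrics $g_t$, $t>0$, on $\mr^4=\ms^4\setminus\{p\}$ with
\[
Q_{g_t}\le0,\qquad \alpha_0^-(g_t)=t,\qquad I_{g_t}\le C'e^{-c't}.
\]
Here $c',C'>0$ are independent of $t$.
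\end{theorem}

Thus \eqref{main} has the right form in both $\eta$ and $\alpha_0^-$. We do not obtain the best constant $c$; a conjecture about it is stated at the end.

The article is arranged as follows. In Section \ref{sec:normal}, an identity of Hang and Yang \cite{HY} is used to write a normal metric as a geometric mean of scalar-flat ones. Section \ref{sec:BE} replaces the relation between $Q$-curvature and sectional curvature found in \cite{LX}. There we show that a metric with $Q\geq0$ and a conical end has non-negative finite-dimensional Bakry--\'Emery curvature after an explicit time change. This provides a system of balls with uniform geometry, whose volumes are estimated in Section \ref{sec:volume}. Section \ref{sec:negative} contains the construction behind Theorem \ref{thm:example}, and the three theorems are proved in Section \ref{sec:proofs}.

\section{Normal metric and its integral representation}\label{sec:normal}

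We choose $\bar g$ to have conformal normal coordinates at $p$ \cite{LP}. Let $d(x,y)$ be smooth and positive off the diagonal, and equal to the $\bar g$-distance near it. Write $d_p=d(\cdot,p)$ and $\nu=\nu^+-\nu^-=Q_g\mu_g/8\pi^2$.

\begin{lemma}\label{lem:asym}
If $g=e^{2u}\bar g$ is normal, then
\[
u=\int_M\log\frac1{d(\cdot,y)}\ud\nu(y)+(1+a)\log\frac1{d_p}+H,\qquad H\in C^1(X).
\]
If $g$ is also complete, then $a\geq0$ and $I_g\le a$.
\end{lemma}

\begin{proof}
We have $P_{\bar g}\log\frac1{d(\cdot,y)}=8\pi^2\delta_y+O(d(\cdot,y)^{-2})$. Hence $P_{\bar g}H\in L^{3/2}$ and $H\in W^{4,3/2}\subset C^1$.

Take normal coordinates $x$ at $p$ and put $\xi=x/|x|^2$. Multiply $\nu$ by a smooth cut-off equal to $1$ near $p$, and let $\nu'$ be its image in the $\xi$ variable. Since $|x-x'|=|\xi-\xi'|/(|\xi||\xi'|)$, we get $g=(1+o(1))e^{2U}|d\xi|^2$ as $\xi\to\infty$, where
\[
U(\xi)=\int\log\frac{|\xi'|}{|\xi-\xi'|}\ud\nu'(\xi')+\frac{\nu'(\mr^4)+a-1}2\log(1+|\xi|^2)+\mathrm{const}.
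\]
So $e^{2U}|d\xi|^2$ is a smooth complete normal metric on $\mr^4$ with normalized total $Q$-curvature $1-a$. By \cite{CQY}, $a\geq0$ and the isoperimetric quotient of $\{|\xi|\le r\}$ tends to $a$. If the volume is infinite, the corresponding exhaustion of $M$ has the same limit. If the volume is finite, H\"older's inequality shows that the area of $\{|\xi|=r\}$ tends to zero along a sequence, and $I_g=0$.
\end{proof}

\emph{From here to the end of Section \ref{sec:volume}, we assume $Y>0$ and $\beta_0\le b<1$. Constants $c,C,\theta,\Lambda$, and those implied by $\asymp$, depend only on $b$.}

By \cite{Gursky}, the kernel of $P_{\bar g}$ consists of the constants. So for every smooth compactly supported measure $\nu$ on $M$ we can solve \eqref{normal}, with $a=1-\beta_0-\nu(M)$. By Lemma \ref{lem:asym}, the resulting metric is complete exactly when $a\geq0$.

Let $G_z$ be the Green function of the conformal Laplacian, normalized by $(-\Delta_{\bar g}+\frac16R_{\bar g})G_z=4\pi^2\delta_z$. The metric $g_z=G_z^2\bar g$ is scalar-flat. Put $e_z=|\Ric_{g_z}|^2\mu_{g_z}$. Hang and Yang \cite[Proposition 5.1]{HY} proved that
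\begin{equation}\label{HY}
P_{\bar g}\log G_z+Q_{\bar g}=16\pi^2\delta_z-\tfrac12e_z,\qquad\text{and hence}\qquad e_z(X)=16\pi^2\beta_0 .
\end{equation}

Our reference metric is the asymptotically flat metric $g_0:=G_p^2\bar g$ on $M$, with volume measure $\mu_0$. Unless another metric is indicated, $\nabla$, $\Delta$, $\Ric$ and $\|\cdot\|_q$ refer to $g_0$. Thus $\|\Ric\|_2\le4\pi$. Evaluating $\int Q$ on a Yamabe minimizer gives $Y^2\geq24\int_XQ_{\bar g}\ud\mu_{\bar g}>192\pi^2$, so
\begin{equation}\label{sob}
\|\varphi\|_4\le\|\nabla\varphi\|_2,\qquad\varphi\in C_c^\infty(M).
\end{equation}
The minimal Green function of $g_0$, with $-\Delta\G_z=4\pi^2\delta_z$, is $\G_z=G_z/(G_p(z)G_p)$. The function $h_z:=\log(G_z/G_p)$ differs from $\log\G_z$ by a constant and satisfies
\begin{equation}\label{h}
-\Delta h_z=|\nabla h_z|^2\quad\text{as distributions on }M.
\end{equation}

For $f\in W^{1,2}_{loc}(M)$, let $[f]$ be the least $A$ such that $\|\varphi\nabla f\|_2\le A\|\nabla\varphi\|_2$ for all $\varphi\in C_c^\infty(M)$. This is a seminorm, and $[f]\le\|\nabla f\|_4$ by \eqref{sob}. Testing \eqref{h} with $\varphi^2$ gives $[h_z]\le2$.

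The next lemma comes from iterating \eqref{HY}, a device used by Hang and Yang \cite{HY2} in dimensions at least five.

\begin{lemma}\label{lem:rep}
Let $g=e^{2v}g_0$ be normal with $\eta>0$. Then
\[
v=v_++\int_Mw_y\ud\nu^-(y)+\mathrm{const},\quad v_+=\frac12\int h_z\ud\sigma_+(z),\quad w_y=-\frac12\int h_z\ud\sigma_y(z).
\]
Here $\sigma_+$ is a positive measure on $M$ of mass $1-\eta$, the signed measure $\sigma_y$ has total variation at most $4$, and $P_{\bar g}w_y=-8\pi^2(\delta_y-\delta_p)$. In particular, $[v_+]\le1$, $[w_y]\le4$ and $[v]\le1+4\alpha_0^-$.
\end{lemma}

\begin{proof}
For a finite measure $\sigma$ on $X$, put $K\sigma=\frac1{32\pi^2}\int e_z\ud\sigma(z)$. This measure has no atoms. The operator $K$ preserves positivity and multiplies total mass by $\beta_0/2<1/2$. Let $T=\sum_{j\geq0}K^j$. By \eqref{HY},
\[
P_{\bar g}\int\log G_z\ud(T\sigma)(z)=16\pi^2\sigma-(T\sigma)(X)\,Q_{\bar g}.
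\]
For $\sigma=\frac12(\nu^++(1+\eta)\delta_p)$, which has mass $1-\beta_0/2$, the measure $T\sigma$ is a probability measure with an atom of size $(1+\eta)/2$ at $p$. Let $\sigma_+$ be twice its restriction to $M$. Let $\sigma_y=T(\delta_y-\delta_p)$, which has total mass zero. Since $h_p=0$, the formula above gives the equation for $w_y$, and
\[
P_{\bar g}(\log G_p+v_+)+Q_{\bar g}=8\pi^2\big(\nu^++(1+\eta)\delta_p\big).
\]
As $a=\eta+\alpha_0^-$, the function $\log G_p+v_++\int w_y\ud\nu^-$ solves the same equation \eqref{normal} as $u=\log G_p+v$. The two therefore differ by a constant. The last bounds follow from Minkowski's integral inequality.
\end{proof}

\begin{lemma}\label{lem:levels}
For all $z\in M$, $s\in\mr$ and $t>0$,
\[
\int_{\{|h_z-s|\le1\}}|\nabla h_z|^4\ud\mu_0\le C,\qquad \mu_0(\{\G_z>t\})\asymp t^{-2}.
\]
\end{lemma}

\begin{proof}
Write $h=h_z$. By \eqref{HY}, $P_{\bar g}h$ is a measure of total variation at most $48\pi^2$. If $\Phi'$ has compact support, then $\Phi(h)$ is smooth on $X$. We test $P_{\bar g}h$ with it and compute in the metric $g_0$, using \eqref{h}:
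\[
\Big|\int_M\big((\Phi'-\Phi'')(h)|\nabla h|^4-2\Phi'(h)\Ric(\nabla h,\nabla h)\big)\ud\mu_0\Big|\le48\pi^2\sup|\Phi|.
\]
Since $h$ has logarithmic poles, this extends to $\Phi'(t)=1/\cosh\frac{t-s}2$, for which $|\Phi''|\le\frac12\Phi'$. Then $J=\int\Phi'(h)|\nabla h|^4\ud\mu_0$ is finite and satisfies $\frac12J\le C+8\pi J^{1/2}$. This proves the first bound.

The function $\min\{\G_z,t\}$ has energy $4\pi^2t$, so \eqref{sob} gives $\mu_0(\{\G_z>t\})\le Ct^{-2}$. The flux of $\G_z$ through each regular level set is $4\pi^2$. By the coarea formula and the first bound,
\[
4\pi^2=\int_{\{t<\G_z<et\}}\G_z|\nabla h|^2\ud\mu_0\le Ct\,\mu_0(\{\G_z>t\})^{1/2}.\qedhere
\]
\end{proof}

\section{$Q$-curvature and Bakry--\'Emery curvature}\label{sec:BE}

Without conformal flatness, $Q_g\geq0$ gives no direct pointwise bound for the Ricci tensor. What survives is the following.

\begin{lemma}\label{lem:tau}
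Let $g=e^{2v}g_0$ be normal with $Q_g\geq0$ and $0<a<1$. Then $\tau:=-v/(1-a)$ satisfies
\begin{equation}\label{tau}
R_g\geq6(1-a^2)|\nabla\tau|_g^2,\qquad \Delta_g\tau\geq\frac a{3(1-a^2)}R_g .
\end{equation}
\end{lemma}

\begin{proof}
Here $\eta=a$. By Lemma \ref{lem:rep}, $-2\tau$ is an average of the functions $h_z$, up to a constant. So \eqref{h} and Jensen's inequality give $S:=\Delta\tau-2|\nabla\tau|^2\geq0$. The transformation laws read
\[
e^{2v}R_g=6(1-a)S+6(1-a^2)|\nabla\tau|^2,\qquad e^{2v}\Delta_g\tau=S+2a|\nabla\tau|^2,
\]
and \eqref{tau} follows because $2a\le1+a$.
\end{proof}

We combine this with an inequality for the least Ricci eigenvalue that goes back to Chang, Gursky and Yang \cite[Lemma 1.2]{CGY}; see also \cite{JLW}. The time change below is that of Sturm \cite{Sturm}, which Carron, Mondello and Tewodrose \cite{CMT} applied under Kato bounds. The weight $R$ alone would only give dimension $N=\infty$. The function $\tau$ is what makes $N$ finite.

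\begin{theorem}\label{thm:BE}
Let $g_*$ be normal, with $Q_{g_*}\geq0$ compactly supported and $0<a\le\frac12$. Then $R:=R_{g_*}>0$. Put
\[
\epsilon=\frac{a^2}{18},\qquad f=\Big(\frac12-\epsilon\Big)\log R-\frac{a\epsilon}3\tau,\qquad\hat g=e^{2f}g_*,\qquad\hat m=e^{2f}\mu_{g_*}.
\]
Then $(M,\hat g,\hat m)$ is complete, and its Bakry--\'Emery tensor satisfies $\Ric_N\geq0$ for $N=2+2/\epsilon$. Moreover, for $\varphi\in C_c^\infty(M)$ and a constant $C(a)$ depending only on $a$,
\begin{equation}\label{hardy*}
\int_M\big(|\nabla\tau|^2_{g_*}+|\nabla f|^2_{g_*}\big)\varphi^2\ud\mu_{g_*}\le C(a)\int_M|\nabla\varphi|_{g_*}^2\ud\mu_{g_*}.
\end{equation}
\end{theorem}

\begin{proof}
In this proof all operators refer to $g_*$. Let $\lambda$ be the least eigenvalue of $\Ric$. From $Q\geq0$ and $|\Ric|^2\geq\lambda^2+(R-\lambda)^2/3$ we get
\begin{equation}\label{DR}
-\Delta R\geq4\lambda^2-2\lambda R\geq-\tfrac14R^2 .
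\end{equation}
By \eqref{tau}, $|\nabla\tau|^2\le R/4$ and $\Delta\tau\geq aR/3$. Near $p$, Lemma \ref{lem:asym} and the expansion of $G_p$ in \cite{LP} show that $\tau+\log d_p$ is $\bar g$-Lipschitz. Hence $R\not\equiv0$, and $R>0$ by \eqref{DR} and the strong maximum principle.

Near $p$, $g_*$ is comparable to $d_p^{-2-2a}\bar g$, so $R\geq4|\nabla\tau|^2$ is at least a positive multiple of $d_p^{2a}$. Therefore $\hat g$ is at least a positive multiple of $d_p^{-2-10a\epsilon/3}\bar g$, and it is complete.

The conformal change formulas for the Ricci tensor and the Hessian give
\[
\Ric_N(\hat g,\hat m)=\Ric-(\Delta f)g_*-\Big(2+\frac4{N-4}\Big)df\otimes df,
\]
and $2+\frac4{N-4}=\frac2{1-\epsilon}$. By \eqref{DR} and $2-4\epsilon\geq1$,
\begin{align*}
\lambda-\Delta f&\geq2\epsilon\lambda+\frac{\lambda^2}R+\Big(\frac12-\epsilon\Big)|\nabla\log R|^2+\frac{a^2\epsilon}9R\\
&\geq\Big(\frac12-\epsilon\Big)|\nabla\log R|^2+\epsilon^2R .
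\end{align*}
On the other hand, the Cauchy--Schwarz inequality with weights $\frac12-\epsilon$ and $\frac\epsilon2$ yields
\begin{align*}
\frac2{1-\epsilon}|\nabla f|^2&\le\Big(\frac12-\epsilon\Big)|\nabla\log R|^2+\frac{2a^2\epsilon}9|\nabla\tau|^2\\
&\le\Big(\frac12-\epsilon\Big)|\nabla\log R|^2+\epsilon^2R .
\end{align*}
Thus $\Ric_N\geq0$.

Testing $\Delta\tau\geq aR/3$ with $\varphi^2$ gives $\int R\varphi^2\le9a^{-2}\int|\nabla\varphi|^2$. Testing \eqref{DR} with $\varphi^2/R$ gives $\int|\nabla\log R|^2\varphi^2\le\frac12\int R\varphi^2+4\int|\nabla\varphi|^2$. These imply \eqref{hardy*}.
\end{proof}

We next recall some analysis on weighted manifolds. From now on, balls $B=B(x,r)$ are taken in the distance $\hat d$ of $\hat g$, the letter $r$ denotes the radius of $B$, and $\varphi_B=\fint_B\varphi\ud m$. A complete non-compact weighted manifold $(M,\hat g,m)$ is called \emph{admissible} if, for all balls and all smooth $\varphi$,
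\[
m(2B)\le C_0m(B),\qquad\int_B|\varphi-\varphi_B|\ud m\le C_0r\int_B|\nabla\varphi|_{\hat g}\ud m .
\]
We use the following known facts, all of which are quantitative.
\begin{enumerate}
\item[(F1)] If $\Ric_N\geq0$, the manifold is admissible with $C_0=C_0(N)$ \cite{LV}. In the Poincar\'e inequality it is enough to have a fixed dilate of $B$ on the right \cite[Section 9]{HK}.
\item[(F2)] On an admissible manifold, non-negative subharmonic functions on $2B$ satisfy $\sup_B\varphi\le C\varphi_{2B}$, and harmonic functions satisfy the scale-invariant Harnack and H\"older estimates. The minimal Green function, if it exists, is comparable at $(x,z)$ to $\Gamma(z,\hat d(x,z))$, where $\Gamma(z,r):=\int_r^\infty s\,m(B(z,s))^{-1}\ud s$ \cite[Chapter 5]{SC}.
\item[(F3)] Since $M$ is an unbounded length space, a doubling measure $\mu$ satisfies $\mu(tB)\geq ct^\theta\mu(B)$ for $t\geq1$, with $\theta>0$.
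\end{enumerate}

The following is a weighted form of Gustin's boxing argument \cite{Gustin}. Here $\mathrm{d}S$ is the hypersurface measure associated with $(\hat g,m)$.

\begin{lemma}\label{lem:boxing}
Let $(M,\hat g,m)$ be admissible. Let $\psi$ be smooth, with $\fint_B|\nabla\psi|_{\hat g}\ud m\le A/r$ for all balls, where $A\geq1$. Put $\ell(B)=e^{\psi_B}m(B)/r$. Let $q\geq1$ and let $\mu$ be a measure with smooth density.
\begin{enumerate}
\item If $\mu(B)^{1/q}\le D\ell(B)$ for all balls, then every compact smooth domain satisfies $\mu(\Omega)^{1/q}\le De^{CA}\int_{\partial\Omega}e^\psi\ud S$.
\item If $\mu(B)^{1/q}\le D\ell(B)$ for all balls of radius at most $10r_0$, then for every ball $B_0$ of radius $r_0$ and every Lipschitz $\varphi$,
\[
\inf_{t\in\mr}\|\varphi-t\|_{L^q(B_0,\mu)}\le De^{CA}\int_{3B_0}|\nabla\varphi|_{\hat g}e^\psi\ud m .
\]
\end{enumerate}
The constant $C$ depends only on $C_0$.
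\end{lemma}

\begin{proof}
Put $c_0=\frac12C_0^{-2}$. Let $F$ be open with smooth boundary, and call $B$ \emph{balanced} if $m(B\setminus F)=c_0m(B)$. For such a ball let
\[
\zeta=\min\{1,(\psi-\psi_B+2C_1A)^+/(C_1A)\}.
\]
The Poincar\'e inequality for $\psi$ shows that $\zeta=1$ outside a subset of $B$ of measure at most $C_0m(B)/C_1$. For $C_1$ large, $\zeta1_F$ equals $1$ on a quarter of $B$ and vanishes on a fraction $c_0$ of it. The Poincar\'e inequality for this $BV$ function gives
\[
c\,m(B)\le r\int_{\partial F\cap B}\zeta\ud S+\frac{m(B)}{C_1},
\]
with $c$ independent of $C_1$. Fix $C_1$ so that the last term is absorbed. We have $\psi\geq\psi_B-2C_1A$ where $\zeta>0$, and $|\psi_{5B}-\psi_B|\le CA$. Hence
\begin{equation}\label{balanced}
\ell(5B)\le e^{CA}\int_{\partial F\cap B}e^\psi\ud S .
\end{equation}

For (1), let $F$ be the interior of $\Omega$. Since $m(M)=\infty$, by continuity every point of $F$ is the center of a balanced ball, and the radii are bounded. Choose disjoint balanced balls $B_i$ such that the $5B_i$ cover $F$. Then $\mu(\Omega)^{1/q}\le D\sum\ell(5B_i)$, and \eqref{balanced} applies.

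For (2), suppose $m(F\cap B_0)\le\frac12m(B_0)$. If $x\in F\cap B_0$, then $m(B(x,2r_0)\setminus F)\geq c_0m(B(x,2r_0))$, so $x$ is the center of a balanced ball of radius at most $2r_0$. The same covering gives $\mu(F\cap B_0)^{1/q}\le De^{CA}\int_{\partial F\cap3B_0}e^\psi\ud S$. We may assume $\varphi$ is smooth. Apply this to its superlevel sets above, and its sublevel sets below, a median on $B_0$. Minkowski's inequality and the coarea formula finish the proof.
\end{proof}

We can now describe the geometry of $g_0$ with constants depending only on $b$.

\begin{prop}\label{prop:geometry}
There is a smooth function $\rho>0$ with $[\log\rho]\le C$ such that $\hat g=\rho^{-2}g_0$ and $m=\rho^{-2}\mu_0$ make $M$ admissible with $C_0\le C$. Put $\omega(B):=\mu_0(B)^{1/4}$. The following hold for all balls.
\begin{enumerate}
\item The measure $\mu_0$ is doubling, $m(B)\asymp r^2\omega(B)^2$, and
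\[
\G_z(x)\asymp\omega\big(B(z,\hat d(x,z))\big)^{-2}.
\]
\item There is $\chi_B\in C_c^\infty(\Lambda B)$ with $0\le\chi_B\le1$, $\chi_B=1$ on $B$, and $\|\nabla\chi_B\|_4+\|\Delta\chi_B\|_2\le C$.
\item $\exp((\log\rho)_B)\geq c\,\omega(B)/r$.
\item For Lipschitz $\varphi$, $\ \inf_t\fint_B|\varphi-t|\ud\mu_0\le C\omega(B)\fint_{3B}|\nabla\varphi|\ud\mu_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $g_*=e^{2v_*}g_0$ as in Theorem \ref{thm:BE}, with $a=(1-b)/2$. By (F1), $(M,\hat g,\hat m)$ is admissible. Its Dirichlet form is that of $g_*$. Put $\log\rho=-f-v_*$. Then $\hat g=\rho^{-2}g_0$ and $m=e^\psi\hat m$, where $\psi=-2v_*=2(1-a)\tau$.

Inserting a cut-off in \eqref{hardy*} gives $\fint_B|\nabla\psi|_{\hat g}\ud\hat m\le C/r$. Also, $\psi$ is subharmonic for $(\hat g,\hat m)$. So by (F2) and the Poincar\'e inequality, $\sup_B\psi\le\fint_B\psi\ud\hat m+C$. With Jensen's inequality,
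\[
m(B)\asymp\hat m(B)\exp\fint_B\psi\ud\hat m .
\]
Hence $m$ is doubling. Lemma \ref{lem:boxing}(2) on $(M,\hat g,\hat m)$, with $q=1$, $\mu=m$ and $D=Cr_0$, gives the Poincar\'e inequality for $m$. So $(M,\hat g,m)$ is admissible. Applying \eqref{hardy*} to $e^{-v_*}\varphi$ and using $[v_*]\le1$, we get $[f]\le C$, and thus $[\log\rho]\le C$.

The Dirichlet form of $(\hat g,m)$ is that of $g_0$, so the two have the same harmonic functions and the same Green function. It also follows, by inserting a cut-off in the definition of $[\cdot]$, that every $F\in W^{1,2}_{loc}(M)$ satisfies
\begin{equation}\label{BMO}
r\fint_B|\nabla F|_{\hat g}\ud m+\fint_B|F-F_B|\ud m\le C[F].
\end{equation}

(1) By (F2), $\{\G_z>C\Gamma(z,r)\}\subset B(z,r)\subset\{\G_z>c\Gamma(z,r)\}$. Lemma \ref{lem:levels} then gives $\mu_0(B(z,r))\asymp\Gamma(z,r)^{-2}$. Since $m$ is doubling, $\Gamma(z,r)\le C\Gamma(z,2r)$, so $\mu_0$ is doubling. By (F3), $\Gamma(z,\Lambda r)\le\frac12\Gamma(z,r)$ for a fixed $\Lambda$. The definition of $\Gamma$ now shows $\Gamma(z,r)\asymp r^2/m(B(z,r))$, and (1) follows.

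(2) Let $z$ be the center of $B$. By (1) and (F3), after enlarging $\Lambda$, there is $s$ such that $h_z\geq s+1$ on $B$ and $h_z\le s-1$ outside $\frac12\Lambda B$. Take $\chi_B$ to be a fixed step function of $h_z-s$, and use \eqref{h} and Lemma \ref{lem:levels}.

(3) Let $\chi$ be the cut-off of $(2\Lambda)^{-1}B$. It equals $1$ on a fixed fraction of $B$ and vanishes on a fixed fraction. Since $|\nabla\chi|_{\hat g}^4\rho^{-2}\ud m=|\nabla\chi|^4\ud\mu_0$, the inequalities of Poincar\'e and H\"older give
\[
\frac cr\le\fint_B|\nabla\chi|_{\hat g}\ud m\le Cm(B)^{-1/4}\Big(\fint_B\rho^{2/3}\ud m\Big)^{3/4}.
\]
By (1), $m(B)/r^4\asymp\omega(B)^2/r^2\asymp\fint_B\rho^2\ud m$. Therefore
\[
\Big(\fint_B\rho^{2/3}\ud m\Big)^3\geq c\fint_B\rho^2\ud m\asymp\frac{\omega(B)^2}{r^2}.
\]
This reverse H\"older inequality forces $\rho\geq c\,\omega(B)/r$ on a fixed fraction of $B$. Now (3) follows from \eqref{BMO} for $\log\rho$.

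(4) For $\psi=\log\rho$, (1) and (3) give $\ell(B)\geq c\mu_0(B)^{3/4}$. Apply Lemma \ref{lem:boxing}(2) with $q=4/3$ and $\mu=\mu_0$, and then H\"older's inequality.
\end{proof}

\section{Volume of balls and $Q$-curvature}\label{sec:volume}

We keep the structure $(\hat g,m)$ of Proposition \ref{prop:geometry}. The goal of this section is the following estimate.

\begin{theorem}\label{thm:volume}
If $g=e^{2v}g_0$ is normal and $\eta>0$, then every ball satisfies
\[
\mu_g(B)\le\frac C\eta\,e^{C\alpha_0^-}e^{4v_B}\omega(B)^4 .
\]
\end{theorem}

The difficulty lies in the negative curvature. In the flat case $w_y$ is $\log|x-y|$ up to a constant, and is subharmonic. In general it is not, and we need three lemmas to bound it from above.

The \emph{potential} of a function $\psi$ is $\frac1{4\pi^2}\int\G_z\psi(z)\ud\mu_0(z)$. By Lemma \ref{lem:levels}, and by summing Proposition \ref{prop:geometry}(1) over dyadic annuli, we have for all $z$ and $B$
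\begin{equation}\label{Gint}
\int_B\G_z\ud\mu_0\le C\omega(B)^2,\qquad\fint_B\G_z\ud m\le C\omega(B)^{-2}.
\end{equation}

\begin{lemma}\label{lem:CZ}
The potential $\phi$ of a compactly supported $\psi\in L^2$ satisfies $\|\nabla\phi\|_4+\|\nabla^2\phi\|_2\le C\|\psi\|_2$.
\end{lemma}

\begin{proof}
We may assume $\psi$ is smooth and $\|\psi\|_2=1$. Then $\nabla^j\phi=O(|\xi|^{-2-j})$ for $j\le2$ in asymptotically flat coordinates $\xi$.

Given $B$, write $\phi=\phi_1+\phi_2$, where $\phi_1$ is the potential of $\psi1_{4B}$. By \eqref{sob}, $\|\nabla\phi_1\|_2\le\|\psi1_{4B}\|_{4/3}\le C\omega(B)$. For $z\in2^{j+1}B\setminus2^jB$ with $j\geq2$, the H\"older estimate bounds the oscillation of $\G_z$ on $2B$ by $C2^{-j\theta}\omega(2^jB)^{-2}$. Since $\int_{2^{j+1}B}|\psi|\ud\mu_0\le C\omega(2^jB)^2$, the oscillation of $\phi_2$ on $2B$ is at most $C$. Caccioppoli's inequality gives $\int_B|\nabla\phi_2|^2\ud\mu_0\le Cm(B)/r^2\le C\omega(B)^2$. Altogether,
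\[
\fint_B|\nabla\phi|\ud\mu_0\le C/\omega(B).
\]

We now argue as in Hedberg \cite{Hedberg}. Let $\mathcal M$ be the maximal operator for $\mu_0$ and $\hat d$-balls, which is bounded on $L^2$. Apply Proposition \ref{prop:geometry}(4) to $|\nabla\phi|$ on the balls $2^{-j}B$ centered at $x$, and sum using (F3). This gives
\[
|\nabla\phi|(x)\le\frac C{\omega(B)}+C\omega(B)\,\mathcal M(|\nabla^2\phi|)(x).
\]
As $\omega(B)$ takes every positive value, $|\nabla\phi|^2\le C\mathcal M(|\nabla^2\phi|)$. Thus $\|\nabla\phi\|_4^2\le C\|\nabla^2\phi\|_2$. Finally, by Bochner's formula,
\[
\|\nabla^2\phi\|_2^2\le1+4\pi\|\nabla\phi\|_4^2\le1+C\|\nabla^2\phi\|_2 .\qedhere
\]
\end{proof}

A function in $C_c^\infty(M)$ is the potential of minus its Laplacian. In particular, $\|\nabla^2\chi_B\|_2\le C$.

\begin{lemma}\label{lem:split}
For each $y\in M$ we can write $w_y=L_y+\zeta_y$ with
\[
\Delta L_y=2\G_y,\qquad [L_y]+\|\nabla\zeta_y\|_4+\|\nabla^2\zeta_y\|_2\le C.
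\]
If $y\notin2B$, then $|L_y-(L_y)_B|\le C$ on $B$.
\end{lemma}

\begin{proof}
Since $g_0$ is scalar-flat, the equation for $w_y$ says that
\begin{equation}\label{weak}
\int_M\big(\Delta w_y\Delta\phi-2\Ric(\nabla w_y,\nabla\phi)\big)\ud\mu_0=-8\pi^2\phi(y),\qquad\phi\in C_c^\infty(M).
\end{equation}
By \eqref{h} and $[h_z]\le2$, the integral of $|\Delta w_y|+|\nabla w_y|^2$ over $\{s<|\xi|<2s\}$ is $O(s^2)$. So a cut-off at infinity extends \eqref{weak} to the potential $\phi$ of any $\psi\in C_c^\infty(M)$. For this $\phi$ it reads
\[
\int_M(\Delta w_y-2\G_y)\psi\ud\mu_0=-2\int_M\Ric(\nabla w_y,\nabla\phi)\ud\mu_0 .
\]
Apply the definition of $[w_y]$ to the function $|\nabla\phi|$. With Lemma \ref{lem:CZ}, the right-hand side is at most $8\pi[w_y]\,\|\nabla^2\phi\|_2\le C\|\psi\|_2$ in absolute value. Hence $\|\Delta w_y-2\G_y\|_2\le C$.

By Lemma \ref{lem:CZ} and approximation, there is $\zeta_y$ with $\Delta\zeta_y=\Delta w_y-2\G_y$ and the stated bounds. Then $L_y=w_y-\zeta_y$ has $[L_y]\le4+\|\nabla\zeta_y\|_4\le C$.

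If $y\notin2B$, the potential of $2\G_y1_{\frac32B}$ is bounded by $C$, by \eqref{Gint}. Adding it to $L_y$ gives a function harmonic in $\frac32B$, and the last claim follows from \eqref{BMO} and (F2).
\end{proof}

\begin{lemma}\label{lem:sup}
For all $y\in M$ and all balls, $w_y\le(w_y)_B+C$ on $B\setminus\{y\}$.
\end{lemma}

\begin{proof}
By \eqref{BMO}, it suffices to prove this at the center $x\neq y$ of $B$. Add to $w_y-(w_y)_B$ the potential of $1_B\Delta w_y$. The sum is harmonic in $B$. Lemma \ref{lem:split} and \eqref{Gint} give $\int_B|\Delta w_y|\ud\mu_0\le C\omega(B)^2$. So by \eqref{BMO} and \eqref{Gint}, the $m$-mean of the absolute value of the sum is at most $C$. By (F2),
\[
w_y(x)\le(w_y)_B+C-\frac1{4\pi^2}\int_B\G_x\Delta w_y\ud\mu_0 .
\]
It remains to bound the integral from below. Put
\[
s=\frac{\min\{r,\hat d(x,y)\}}{2\Lambda^2},\qquad D=B(x,\Lambda s),\qquad\chi=\chi_{B(x,s)}.
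\]

We first treat the part away from $x$. Let $J=\int_B(1-\chi)\G_x^2\ud\mu_0$. If $\hat d(x,y)\geq r$, then $J\le C$. Otherwise, Proposition \ref{prop:geometry}(1) gives $\G_y\geq c\,\G_x$ outside $B(x,s)$. Since $\Delta w_y=2\G_y+\Delta\zeta_y$, in both cases
\[
\int_B(1-\chi)\G_x\Delta w_y\ud\mu_0\geq cJ-C-CJ^{1/2}\geq-C .
\]

For the part near $x$, subtract constants so that $(L_y)_D=0$ and $(L_x)_D=0$. By Lemma \ref{lem:split} and \eqref{BMO}, $|L_y|\le C$ on $\Lambda D$ and $|L_x|\le C$ on $D\setminus B(x,s)$. We have
\[
\Delta(\chi_DL_y)=2\chi_D\G_y+2\nabla\chi_D\cdot\nabla L_y+L_y\Delta\chi_D .
\]
Each term has $L^2$ norm at most $C$; for the middle one, use $\|\nabla\chi_D\cdot\nabla L_y\|_2\le[L_y]\,\|\nabla^2\chi_D\|_2$. Lemmas \ref{lem:CZ} and \ref{lem:split} now give
\begin{equation}\label{local}
\|\nabla w_y\|_{L^4(D)}+\|\nabla^2w_y\|_{L^2(D)}\le C.
\end{equation}
In the same way, $\phi=\chi L_x$ satisfies $\|\Delta\phi-2\chi\G_x\|_2\le C$. This function lies in $W^{2,3/2}$ and is supported in $D$, where $w_y$ is smooth. So it may be used in \eqref{weak}, and $\phi(y)=0$. With \eqref{local} we obtain
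\[
\Big|\int\chi\G_x\Delta w_y\ud\mu_0\Big|\le C+4\pi\big\||\nabla w_y||\nabla\phi|\big\|_2 .
\]
By \eqref{local} again, the last norm is at most
\[
[L_x]\,\big\|\nabla(\chi|\nabla w_y|)\big\|_2+C\|\nabla\chi\|_4\|\nabla w_y\|_{L^4(D)}\le C.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:volume}:}
By Lemmas \ref{lem:rep} and \ref{lem:sup}, $v-v_B\le v_+-(v_+)_B+C\alpha_0^-$ almost everywhere on $B$. Put $\alpha=1-\eta$; we may assume $\alpha>0$. As in Wang's argument \cite{Wang1}, Jensen's inequality for the probability measure $\sigma_+/\alpha$ gives
\[
\int_Be^{4(v_+-(v_+)_B)}\ud\mu_0\le\sup_{z\in M}\int_Be^{2\alpha(h_z-(h_z)_B)}\ud\mu_0 .
\]
If $z\notin2B$, the integrand is at most $C$ by Harnack's inequality. If $z\in2B$, then $\G_z\geq c\,\omega(B)^{-2}$ on $B$. By Lemma \ref{lem:levels}, the integral is then at most
\[
C\omega(B)^{4\alpha}\int_0^\infty2\alpha t^{2\alpha-1}\min\{\omega(B)^4,Ct^{-2}\}\ud t\le\frac C{1-\alpha}\,\omega(B)^4 .
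\]
This proves the theorem.\qed

\section{Negative $Q$-curvature and the Weyl tensor}\label{sec:negative}

On flat $\mr^4$, a normal potential with $\Delta^2w\le0$ is subharmonic, and so has no strict local maximum. We show that an arbitrarily small amount of Weyl curvature destroys this property. The reason is that a perturbation of size $1/n$, repeated at about $n$ scales, has a total effect of order one on the Paneitz equation, but costs only $O(1/n)$ in Weyl energy. In this section $\Delta$ and $\partial$ are Euclidean.

\begin{prop}\label{prop:max}
For every $\varepsilon>0$ there is a metric $\gamma$ on $\mr^4$, Euclidean outside a compact set, with $Y>0$ and $\int|W_\gamma|^2\ud\mu_\gamma<\varepsilon$, which has the following property. For some $v\in C^\infty(\ms^4)$, the function $\frac12|x|^2+v$ is annihilated by $P_\gamma$ on $\mr^4$ and has a strict local maximum at $0$.
\end{prop}

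\begin{proof}
Let $\mathcal K$ be the space of smooth symmetric $2$-tensors with compact support in $\mr^4\setminus\{0\}$ that are invariant under the four coordinate reflections. Put $\|k\|_*=\sup\sum_{j\le2}|x|^j|\partial^jk|$ and $\gamma=|dx|^2+k$. By Hardy's inequality, there is $\varepsilon_0>0$ such that $\|k\|_*\le\varepsilon_0$ implies $Y>0$ and
\[
\mathcal E_\gamma(\varphi,\varphi)\geq\frac12\int|\partial^2\varphi|^2\ud x,\qquad\varphi\in W^{2,2}(\ms^4).
\]
Here $\mathcal E_\gamma$ is the conformally invariant bilinear form of $P_\gamma$. We only use such $k$.

For $\mathbf b\in\mr^4$ let $q_{\mathbf b}=\frac12\sum b_ix_i^2$. The function $P_\gamma q_{\mathbf b}$ is the divergence of a compactly supported vector field. Hence there is a unique $v_{\mathbf b}\in C^\infty(\ms^4)$, vanishing at infinity, with $P_\gamma(q_{\mathbf b}+v_{\mathbf b})=0$ on $\mr^4$. It is invariant under the reflections. Thus $v_{\mathbf b}=O(|x|^{-2})$ at infinity, and
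\[
q_{\mathbf b}+v_{\mathbf b}=\mathrm{const}+q_{T_k\mathbf b}+O(|x|^4)\quad\text{near }0
\]
for a linear map $T_k:\mr^4\to\mr^4$. We want all entries of $T_k(1,1,1,1)$ to be negative.

\emph{Step 1: composition.} Let $k_2^\lambda$ have components $(k_2)_{ij}(x/\lambda)$. We claim that
\begin{equation}\label{compose}
T_{k_1+k_2^\lambda}\to T_{k_2}T_{k_1}\qquad\text{as }\lambda\to0.
\end{equation}
Let $v^1$ correspond to $(k_1,\mathbf b)$, and $v^2$ to $(k_2,\mathbf b')$, where $\mathbf b'=T_{k_1}\mathbf b$. The function $\tilde w=q_{\mathbf b}+v^1+\lambda^2v^2(\cdot/\lambda)$ has Hessian $\operatorname{diag}(T_{k_2}\mathbf b')$ at $0$. It fails to solve the equation for $\gamma=|dx|^2+k_1+k_2^\lambda$ only on the two supports. On the support of $k_1$ the error comes from $\lambda^2v^2(\cdot/\lambda)=O(\lambda^4)$. On the support of $k_2^\lambda$ it comes from the $O(|x|^4)$ remainder of $q_{\mathbf b}+v^1$. With Hardy's inequality, these give $|\mathcal E_\gamma(\tilde w,\varphi)|\le O(\lambda^4)\|\partial^2\varphi\|_{L^2}$. So the exact solution differs from $\tilde w$ by a function whose Hessian is $O(\lambda^4)$ in $L^2$. This function is biharmonic in a ball of radius comparable to $\lambda$, so its Hessian at $0$ is $O(\lambda^2)$. This proves \eqref{compose}.

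\emph{Step 2: linearization.} Let $P'(k)$ be the derivative of $P_{|dx|^2+tk}$ at $t=0$. Then $T_{tk}=I+t\cL(k)+O(t^2)$, where
\begin{equation}\label{Lk}
(\cL(k)\mathbf b)_i=\partial_i^2v'(0),\qquad v'(x)=\frac1{8\pi^2}\int\log|x-y|\,\big(P'(k)q_{\mathbf b}\big)(y)\ud y .
\end{equation}
Formula \eqref{Lk} also makes sense for invariant Schwartz tensors with $k(0)=0$. For these $k=O(|x|^2)$, so $P'(k)q_{\mathbf b}$ stays bounded when $k$ is cut off near $0$. Cutting off near $0$ and $\infty$ shows that $\cL(k)$ lies in the closure of $\cL(\mathcal K)$. This is $\cL(\mathcal K)$ itself, since it is a linear space of matrices.

Fix an index $j$ and a trace-free matrix $H=\operatorname{diag}(H_i)$ with $H_j=0$. Let $\Pi_\xi$ be the orthogonal projection onto trace-free symmetric matrices that annihilate $\xi$. Put
\[
k_0(x)=\int\cos(x\cdot\xi)\,\Pi_\xi H\,\vartheta(\xi)\ud\xi,
\]
where $\vartheta$ is a smooth invariant probability density supported near $\pm e_j$. Then $k_0$ is invariant, trace-free and divergence-free. The first variations of $\Delta$, $\Ric$ and $R$ in this direction are $-\langle k_0,\partial^2\cdot\rangle$, $-\frac12\Delta k_0$ and $0$. With $\mathbf B=\operatorname{diag}(\mathbf b)$, it follows that
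\[
P'(k_0)q_{\mathbf b}=-2\Delta\langle k_0,\mathbf B\rangle .
\]
Let $Z$ be an invariant compactly supported vector field equal to $\frac12k_0(0)x$ near $0$, and let $k_Z$ be the Lie derivative of $|dx|^2$ along $Z$. Diffeomorphism invariance gives $P'(k_Z)q_{\mathbf b}=-\Delta^2(Z\cdot\partial q_{\mathbf b})$. The tensor $k=k_0-k_Z$ vanishes at $0$, and for it
\[
v'=2\Delta^{-1}\langle k_0,\mathbf B\rangle-Z\cdot\partial q_{\mathbf b}.
\]
Letting $\vartheta$ concentrate at $\pm e_j$, we find that $\cL(\mathcal K)$ contains the map $\cL_{j,H}$ given by
\[
(\cL_{j,H}\mathbf b)_i=-H_ib_i\quad(i\neq j),\qquad(\cL_{j,H}\mathbf b)_j=2\sum_iH_ib_i .
\]

\emph{Step 3: reversing the Hessian.} For $H=\operatorname{diag}(-1,1,0,0)$, the flow of $\cL_{4,H}$ at time $\log s$ takes $(1,1,1,1)$ to $(s,1/s,1,5-2s-2/s)$. Next, let $i,j,l,l'$ be distinct, and let $H$ have $H_l=1$, $H_{l'}=-1$ and its other entries zero. The flow of $\cL_{i,H}-\cL_{j,H}$ fixes $b_l$, $b_{l'}$ and $b_i+b_j$, and changes $b_i$ at the rate $2(b_l-b_{l'})$. If $b_l\neq b_{l'}$, we can therefore move any amount between $b_i$ and $b_j$. Taking $s=10$, we have the chain
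\begin{align*}
(1,1,1,1)&\to(10,\,0.1,\,1,\,-15.2)\to(-1,\,0.1,\,1,\,-4.2)\\
&\to(-1,\,-2,\,1,\,-2.1)\to(-1,\,-2,\,-1,\,-0.1).
\end{align*}
So there are $k_1,\dots,k_4\in\mathcal K$ such that $e^{\cL(k_4)}\cdots e^{\cL(k_1)}(1,1,1,1)$ has negative entries. For large $n$, the same holds with $(T_{k_i/n})^n$ in place of $e^{\cL(k_i)}$. By repeated use of \eqref{compose}, it holds for $T_k$, where $k$ is a sum of $4n$ rescaled copies of the tensors $k_i/n$, supported in disjoint annuli. Now $\|k\|_*=O(1/n)$. By scale invariance each copy has Weyl energy $O(1/n^2)$, so the total is $O(1/n)$. Taking $n$ large completes the proof.
\end{proof}

\section{Proof of main theorems and further discussions}\label{sec:proofs}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
The upper bound is Lemma \ref{lem:asym}. For the lower bound we may assume $\eta>0$. Write $g=e^{2v}g_0$ and put $\psi=3v+\log\rho$, so that $e^\psi\ud S$ is the hypersurface measure of $g$. By Lemma \ref{lem:rep} and \eqref{BMO}, Lemma \ref{lem:boxing} applies to $\psi$ with $A=C(1+\alpha_0^-)$. Parts (1) and (3) of Proposition \ref{prop:geometry} give $\ell(B)\geq ce^{3v_B}\omega(B)^3$. So by Theorem \ref{thm:volume},
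\[
\mu_g(B)^{3/4}\le C\eta^{-3/4}e^{C\alpha_0^-}\ell(B)
\]
for all balls. Lemma \ref{lem:boxing}(1) with $q=4/3$ now yields
\[
|\Omega|_g\le\frac C\eta\,e^{C\alpha_0^-}|\partial\Omega|_g^{4/3}
\]
for every compact smooth domain $\Omega$.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:positive}:}
By Lemma \ref{lem:asym} and Theorem \ref{thm:main}, it is enough to show that $Y>0$ and that $g$ is normal. All operators here refer to $\bar g$. Put $F=\frac16R_{\bar g}-\Delta u-|\nabla u|^2=\frac16R_ge^{2u}\geq0$. Then
\[
\int\big(|\nabla\varphi-\varphi\nabla u|^2+F\varphi^2\big)\ud\mu_{\bar g}\le\int\Big(|\nabla\varphi|^2+\frac16R_{\bar g}\varphi^2\Big)\ud\mu_{\bar g}.
\]
This is an identity for $\varphi\in C_c^\infty(M)$. It extends to $\varphi\in C^\infty(X)$ by Fatou's lemma, because a point has zero capacity. Take for $\varphi$ a positive first eigenfunction of the conformal Laplacian. If $Y\le0$, then $u-\log\varphi$ is constant, which contradicts completeness. So $Y>0$.

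Next take for $\varphi$ a standard cut-off $\chi_s$ of $\{d_p<s\}$. We get
\[
\int_{\{d_p<s\}}\big(|\nabla u|^2+|\Delta u|\big)\ud\mu_{\bar g}=O(s^2).
\]
Hence $u\in W^{1,2}(X)$, its distributional Laplacian is integrable, and $\langle P_{\bar g}u+Q_{\bar g},\chi_s\rangle=O(1)$. It follows that $\int(1-\chi_s)Q_g\ud\mu_g$ is bounded, so $Q_g\in L^1$. The distribution $P_{\bar g}u+Q_{\bar g}-Q_ge^{4u}$ is supported at $p$. If $\varphi(p)=0$, its value on $\varphi$ equals its value on $\chi_s\varphi$, which is $O(s)$. So it is a multiple of $\delta_p$, and $g$ is normal.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:example}:}
We may assume $\varepsilon<32\pi^2$. Take $\gamma$ and $v$ from Proposition \ref{prop:max}. Then $\beta_0<1$, and the conformal class of $\gamma$ contains a complete normal metric $g'$ with $Q_{g'}\equiv0$.

Let $\gamma$ be Euclidean for $|x|\geq r_0$. Choose a smooth radial function $\vartheta\geq0$, $\vartheta\not\equiv0$, supported in $\{r_0<|x|<2r_0\}$, and put $F(x)=\int\log|x-y|\vartheta(y)\ud y$. In $\{|x|<r_0\}$ the function $F$ is radial, biharmonic and strictly subharmonic. After multiplying $\vartheta$ by a constant, $F=\frac12|x|^2+\mathrm{const}$ there. Hence $w=(F+v)/\int\vartheta$ satisfies
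\[
P_\gamma w=-8\pi^2\vartheta\Big/\int\vartheta\le0\quad\text{on }\mr^4,
\]
and $w-\log|x|$ is smooth at infinity. So $g_t=e^{2tw}g'$ is complete and normal, with $Q_{g_t}\le0$ and $\alpha_0^-=t$.

The function $w$ has a strict local maximum at $0$. Choose a small ball $\Omega$ about $0$ and $c'>0$ with $\max_{\partial\Omega}w\le w(0)-c'/2$. Since $w>w(0)-c'/4$ near $0$, the quotient $|\partial\Omega|_{g_t}^{4/3}/|\Omega|_{g_t}$ is at most $C'e^{-c't}$.\qed

\medskip

Theorem \ref{thm:example} shows that the conjecture of Li and Xu \cite{LX} for curvature of either sign cannot extend beyond conformally flat metrics. For non-negative $Q$-curvature, on the other hand, their identity may well survive. We have proved it here only up to a constant factor.

\begin{conjecture}
If $(M,g)$ is complete and normal, with $Y>0$ and $Q_g\geq0$, then
\[
I_g=\chi(M)-\frac1{8\pi^2}\int_M\Big(Q_g+\frac14|W_g|^2\Big)\ud\mu_g .
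\]
\end{conjecture}

\begin{remark}
A weighted form of this statement does hold with the sharp constant. If $0<a<1$, integrating \eqref{tau} over a compact domain gives
\[
\int_{\partial\Omega}\sqrt{R_g}\ud\sigma_g\geq\frac{2a}{\sqrt{6(1-a^2)}}\int_\Omega R_g\ud\mu_g ,
\]
where $\sigma_g$ is the hypersurface measure of $g$. Equality holds for balls about the vertex of the cone $|x|^{2a-2}|dx|^2$, which is also the model case for the conjecture.
\end{remark}

\end{document}
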